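# A counting proof of incentivized exploration on social networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahar, Smorodinsky and Tennenholtz showed that a planner can steer almost all of $N$ selfish agents to the better of two actions, even when agents see their neighbours' actions. Their condition is that at most $N^\beta$ agents have degree above $N^\alpha$, where $2\alpha+\beta<1$. We give a one-page proof using only the intermediate value theorem and greedy colouring. The mechanism is new, and its incentive compatibility reduces to comparing the sizes of two finite sets. It is deterministic, does not know the arrival order in advance, and keeps the bound $O(N^{2\alpha+\beta})$ on the number of suboptimal choices. We also give a short proof of the accompanying impossibility result for the complete graph.

## 1. Model and theorem

We use the model of [1]. Two actions $a,b$ have independent rewards $V_a,V_b\in[L,R]$. The rewards are drawn once from commonly known non-atomic distributions with means $\mu_a>\mu_b$. Assume $\Pr(V_a<\mu_b)>0$. (Independence is implicit in [1]. Without the last assumption nobody can be induced to try $b$, and the mechanisms of [1] always recommend $a$.) Put
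$$
\Delta=\mu_a-\mu_b>0,\qquad \gamma=\mathbb E(\mu_b-V_a)^+>0,\qquad K=\lceil \Delta/\gamma\rceil .
$$

The $N$ agents are the vertices of a known undirected graph. They arrive one at a time, and we number them $0,1,\dots,N-1$ in order of arrival. Each agent receives a private message from the planner and sees the actions, but not the rewards, of her earlier neighbours. She then chooses an action and collects its reward. The planner sees all past actions and rewards.

A mechanism is *incentive compatible* (IC) if, when the other agents obey, each agent's recommended action maximizes her expected reward given everything she observes. As in [1], indifferent agents obey. A mechanism is *online* if it needs to learn an agent's identity only when she arrives. The agents themselves may know the whole order.

**Theorem 1.** *Let $d,s\ge0$ be integers, and suppose that at most $s$ agents have degree greater than $d$. Put*
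$$
q=(s+1)(d^2+1),\qquad T=(K+1)q .
$$
*There is a deterministic online mechanism, with messages in $\{a,b\}$, that is IC for every arrival order. For every realization of the rewards, all agents after the first $T+1$ receive $\max(V_a,V_b)$.*

For $\alpha,\beta\ge0$, take $d=\lfloor N^\alpha\rfloor$ and $s=\lfloor N^\beta\rfloor$. Then $T\le4(K+1)N^{2\alpha+\beta}$, which gives the main theorem of [1].

**Corollary.** *Suppose that at most $N^\beta$ agents have degree greater than $N^\alpha$, where $2\alpha+\beta<1$. Then there is an IC mechanism that is asymptotically optimal: the fraction of agents taking an inferior action is $O(N^{2\alpha+\beta-1})$, uniformly over graphs, arrival orders and realized rewards.*

In particular, for positive rewards the ratio of the average reward to $\max(V_a,V_b)$ is at least $1-(T+1)/N$. This tends to $1$, as [1, Definition 2.3] requires.

## 2. Previous work and what is new

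Kremer, Mansour and Perry [2] introduced the problem and solved it for agents who cannot see one another. Mansour, Slivkins and Syrgkanis [3] extended that setting to stochastic bandits. The network theorem is due to Bahar, Smorodinsky and Tennenholtz [1, Theorems 2.10–2.11 and Corollary 2.12]. Later work treats other information structures: observing a predecessor's action and reward [4], selective disclosure of data [5], and private external information [6]. To my knowledge, the proof in [1] is the only previous proof of the network theorem.

That proof builds three successive mechanisms. The last one selects a sparse set of explorers and treats the remaining agents separately. It tracks whether $b$ has been tried, attaches one of three flags to each recommendation, and may need a special final explorer. Its incentive analysis has seven cases, some of which invoke the analyses of the earlier mechanisms. Its running time is derived from upper and lower estimates on the size of a partition, together with a bound on the wait for explorers.

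We keep three ideas from [1]:

- balancing pieces of the range of $V_a$ against each other, an idea that goes back to [2];
- keeping agents who share a piece from being neighbours or having a common low-degree neighbour;
- moving to fresh pieces when a high-degree agent arrives.

The new idea is to make **every one of the agents $1,\dots,T$ an explorer, whatever her degree**. We cut the range of $V_a$ into cells that favour $a$ or $b$ by exactly the same amount, and we colour the agents. Each agent gets a cell favouring $a$, and each colour class gets a cell favouring $b$.

Exploration then ends at a fixed time, and until that time the recommendations depend on the rewards only through the cell of $V_a$. All explorers are covered by one incentive argument, which counts cells. The intermediate mechanisms, flags, special explorer, partition estimates and waiting-time bound are no longer needed. No result of [1] is used.

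## 3. Proof of Theorem 1

We may assume $N>T$. Otherwise, append isolated dummy agents at the end, which affects no real agent.

### Step 1: Cells

Define the *weight* of a set $I\subseteq[L,R]$ to be $\mathbb E[(V_a-V_b)\mathbf 1\{V_a\in I\}]$, and let $\delta=\Delta/(Kq)$. By independence, the weight of $[L,x]$ is
$$
F(x)=\mathbb E\big[(V_a-\mu_b)\mathbf 1\{V_a\le x\}\big].
$$
This function is continuous because $V_a$ has no atoms, and
$$
F(L)=0,\qquad F(\mu_b)=-\gamma\le-q\delta,\qquad F(R)=\Delta=(T-q)\delta .
$$
By the intermediate value theorem, there are points $L=x_0<x_1<\dots<x_{q+T}=R$ along which $F$ takes $q$ steps of $-\delta$ and then $T$ steps of $+\delta$. These points partition $[L,R]$ into intervals:

- *negative cells* $D_1,\dots,D_q$, each of weight $-\delta$;
- *positive cells* $C_1,\dots,C_T$, each of weight $+\delta$.

### Step 2: Groups

Call an agent a *hub* if her degree exceeds $d$. Cut the list $1,\dots,T$ just before each hub. This gives at most $s+1$ *epochs*.

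Two agents *conflict* if they are neighbours or have a common neighbour who is not a hub. A non-hub conflicts with at most $d+d(d-1)=d^2$ agents.

Group the agents $1,\dots,T$ greedily as they arrive:

> An agent joins the first group of her epoch that contains nobody in conflict with her, provided that such a group exists and fewer than $T-q$ joins have occurred in total. Otherwise she founds a new group.

*This produces exactly $q$ groups.* There are at most $T-q$ joins, so there are at least $q$ groups. Suppose there were more than $q$. Then the limit on joins was never reached. Hence every founder either is first in her epoch, or is a non-hub who conflicts with a member of each existing group of that epoch. Each epoch therefore has at most $d^2+1$ groups, so there are at most $q$ in total, a contradiction.

Call the groups $G_1,\dots,G_q$, in order of founding. They are nonempty and disjoint. For $1\le t\le T$, let $O_t$ consist of $t$ and her earlier neighbours. Then
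$$
|G_j\cap O_t|\le1\quad\text{unless $t$ is in a later epoch than $G_j$.}\tag{1}
$$
Indeed, if $t$ is not a hub, then any two members of $O_t$ conflict. If $t$ is a hub, then all other members of $O_t$ arrived before her epoch began.

### Step 3: The mechanism

> Recommend $a$ to agent $0$, and so learn $V_a$. Among agents $1,\dots,T$, recommend $b$ to exactly the members of
> $$
> B=\begin{cases}\{u\}&\text{if }V_a\in C_u,\\[2pt] G_j\cup\{\text{agents in later epochs than }G_j\}&\text{if }V_a\in D_j.\end{cases}
> $$
> Recommend the better action to every agent after $T$.

Whether $t\in B$ is known when $t$ arrives, so the mechanism is online. The set $B$ is never empty, so under obedience the planner knows both rewards after agent $T$. Messages after a deviation may be arbitrary, since they do not affect the deviator's reward.

### Step 4: Incentives

Agent $0$ obeys because $\mu_a>\mu_b$. Agents after $T$ obey because they are recommended a best action.

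Fix $t\in\{1,\dots,T\}$. Her recommendation and the actions she sees tell her exactly the set $B\cap O_t$, which we call her *view*. Each cell gives a single view. The cell $C_u$ gives $\{u\}\cap O_t$. The cell $D_j$ gives $G_j\cap O_t$, unless $t$ is in a later epoch than $G_j$.

Suppose that the view $P$ is given by $n_+$ positive cells and $n_-$ negative cells. Then
$$
\mathbb E\big[(V_a-V_b)\mathbf 1\{B\cap O_t=P\}\big]=\delta\,(n_+-n_-).
$$
So we need $n_+\le n_-$ when she is told $b$, and $n_+\ge n_-$ when she is told $a$.

**She is told $b$, that is, $t\in P$.** The only positive cell that can give $P$ is $C_t$, whose view is $\{t\}$. By (1), the negative cell of her own group also gives $\{t\}$. Hence $n_+\le n_-$.

**She is told $a$, that is, $t\notin P$.** Let $D_j$ be a negative cell giving $P$. Since she is told $a$ on $D_j$, she is not in a later epoch than $G_j$. Thus $P=G_j\cap O_t$, which has at most one element by (1). Let $u_j$ be that element, or any member of $G_j$ if $P$ is empty. In both cases $\{u_j\}\cap O_t=P$, so $C_{u_j}$ also gives $P$. The groups are disjoint, so the map $D_j\mapsto C_{u_j}$ is injective. Hence $n_+\ge n_-$. $\qquad\blacksquare$

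## 4. Tightness

In [1, Theorem 2.13], the condition $2\alpha+\beta<1$ is shown to be tight in the sense that the conclusion fails for the complete graph, where $(\alpha,\beta)=(0,1)$. We prove this with an explicit loss bound. The idea of considering the first agent to try $b$ is from [1].

**Proposition 2.** *Let $x$ be the essential supremum of $V_b$, and suppose that $\mathbb E[V_a\mid V_a<x]>\mu_b$. There is a constant $c>0$, depending only on the prior, such that under every IC mechanism on a complete graph, every agent's expected reward is at most $\mathbb E\max(V_a,V_b)-c$. The mechanism may be randomized and may use arbitrary messages.*

The hypothesis holds, for example, if $V_a$ is uniform on $[0,1]$ and $V_b$ has density $2(1-v)$ on $[0,1]$.

*Proof.* The hypothesis says that $F(x)>0$. By continuity there is $y<x$ with $F(y)>0$, and necessarily $y>\mu_b$.

Let $E_t$ be the event that agent $t$ is the first to take $b$. It is determined by $V_a$ and the planner's randomness, so it is independent of $V_b$. Agent $t$ sees all earlier actions, so she knows when $E_t$ occurs. Incentive compatibility therefore gives $\mathbb E[(V_a-\mu_b)\mathbf 1_{E_t}]\le0$. Summing over $t$ gives the same inequality for the disjoint union $E=\bigcup_tE_t$.

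Let $U=\{V_a\le y\}\setminus E$. Since $y>\mu_b$, we have pointwise
$$
(V_a-\mu_b)\mathbf 1\{V_a\le y\}\le(V_a-\mu_b)\mathbf 1_E+(R-L)\mathbf 1_U .
$$
Taking expectations gives $\Pr(U)\ge F(y)/(R-L)$.

On $U$, every agent takes $a$ and falls short of the best reward by at least $(V_b-y)^+$. Since $U$ is independent of $V_b$, we may take
$$
c=\frac{F(y)\,\mathbb E(V_b-y)^+}{R-L},
$$
which is positive because $y<x$. $\qquad\blacksquare$

## 5. Remarks

**Unknown positions.** The incentive inequalities hold for each arrival order separately. By averaging, they also hold when the order is random and independent of the rewards, and agents do not know their positions. This covers the variant mentioned in a footnote of [1].

**Correlated rewards.** Steps 2–4 use only the weights of the cells. So Theorem 1 also holds without independence, with $F(x)=\mathbb E[(V_a-V_b)\mathbf 1\{V_a\le x\}]$ and $\gamma=-\min F$, whenever this $\gamma$ is positive.

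**Why we form exactly $q$ groups.** The injection in Step 4 needs every negative cell to have a nonempty group. Unused negative cells can break incentives, and Case 1 in the proof of [1, Theorem 2.10] overlooks this.

In the notation of [1], there are $s+1$ negative pieces of equal weight $-\varepsilon$, and $K'$ positive pieces of weight at most $\varepsilon$. Take a known order in which the first hub arrives after $K'-1$ explorers. The message $(a,\mathrm{TRUE})$ tells her that $V_a$ lies in the last positive piece or in one of the $s$ unused negative pieces. This event has weight at most $(1-s)\varepsilon$, so for $s\ge2$ she strictly prefers $b$. The limit on joins in Step 2 rules out this situation, and the proof above establishes the theorem of [1] as claimed.
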